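# The Sequential t, F and T² Tests Do Not Have the Wald–Wolfowitz Optimum Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sequential testing of normal hypotheses with nuisance parameters. The standard procedure is the sequential probability ratio test (SPRT) applied to a maximal invariant. Such tests are known to be asymptotically optimal, but it has remained open whether they are exactly optimal among invariant tests, as Wald's test is for i.i.d. data. We show that they are not. For every pair of hypotheses and all sufficiently wide boundaries, the sequential $t$, $F$ and $T^2$ tests are inadmissible: a nonrandomized invariant test has strictly smaller error probabilities and strictly smaller expected sample sizes under both hypotheses. Next, we determine the size of the loss for the one-sided $t$-test. When its error probabilities are of order $\alpha$, it is within $O(1/\log(1/\alpha))$ observations of the optimum. This order is exact under a nondegeneracy condition, which we verify for a zero null mean and all but a discrete set of alternatives.

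## I. Introduction

For two simple hypotheses and i.i.d. observations, the SPRT minimizes the expected sample size under both hypotheses among all tests whose error probabilities are no larger [1]. This is the Wald–Wolfowitz optimum property.

When the variance is unknown, the hypotheses are composite. The classical remedy is to keep only the information that is invariant under a change of scale or coordinates. The hypotheses then become simple, and the resulting SPRTs are the sequential $t$, $F$ and $T^2$ tests [2], [3]. However, their log-likelihood ratios are not random walks, so [1] does not apply. Lai [4] showed that the optimum property extends to these tests at least asymptotically. In this paper, we settle whether it extends exactly.

### A. Summary of Results

Near a boundary, the log-likelihood ratio behaves like that of an i.i.d. problem in which the nuisance parameters are replaced by their current estimates. The value of further sampling is measured by Lorden's $\mathcal L$-number of this fitted problem. We show that, for general dependent data, wide constant boundaries are inadmissible if each can be reached with two different $\mathcal L$-numbers (Theorem 1). We verify this condition for the $t$, $F$ and $T^2$ tests with arbitrary hypotheses (Theorem 2).

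Next, for the one-sided $t$-test with boundaries $-A$ and $B$, we show that the excess expected sample size under the alternative is $O(1/B+(A+B)e^{-A})$ (Theorem 3). Under a derivative condition it is at least a constant times $1/B$ (Theorem 4).

### B. Related Works

Invariant SPRTs are treated systematically in [3], and their termination is studied by Laplace's method in [5]. Their asymptotic optimality is due to Lai [4]; see [6], [7] for extensions and a recent survey. To our knowledge, this literature neither decides exact optimality nor shows that the excess sample size tends to zero.

For nonstationary data, optimal thresholds in general vary with time [8]. This does not determine whether a given SPRT is optimal, because that SPRT must be shown to fail for every choice of Lagrange multipliers. The inadmissibility results of [9] and [10] concern, respectively, one-parameter hypotheses with a common boundary point and tests of fixed sample size.

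The $\mathcal L$-number and its role in optimal thresholds are due to Lorden [11], who treated finitely many i.i.d. hypotheses; see also [12]. We use this idea throughout.

Section II introduces the model. Inadmissibility is proved in Section III, and the excess sample size is analyzed in Section IV. Section V concludes the paper.

## II. Model and Invariant SPRTs

### A. Sequential Tests for Dependent Data

Let $P_0$ and $P_1$ be equivalent on each $\sigma$-field of a filtration $(\mathcal F_n)$. Let $L_n=\log(dP_1/dP_0)$ on $\mathcal F_n$, with $L_0=0$. A test $(N,D)$ consists of a stopping time and a decision, possibly randomized. Its risk vector is
$$(\alpha,\beta,E_0N,E_1N),\qquad \alpha=P_0(D=1),\quad \beta=P_1(D=0),$$
and we require $E_0N,E_1N<\infty$. The SPRT stops at
$$T=\inf\{n:L_n\notin(-A,B)\}$$
and decides $\mathcal H_1$ if $L_T\ge B$. We write $W=A+B$ and $T_x=\inf\{n:L_n\ge x\}$. The letters $c,C$ denote positive constants that do not depend on $n,A,B$ and may change from line to line.

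**Assumption 1.** There is $a<1$ such that $E_1[e^{-(L_{n+m}-L_n)/2}\mid\mathcal F_n]\le Ca^m$ for all $n,m$.

This expectation also equals $E_0[e^{(L_{n+m}-L_n)/2}\mid\mathcal F_n]$. Hence
$$P_1(L_{n+m}-L_n\le x\mid\mathcal F_n)+P_0(L_{n+m}-L_n\ge-x\mid\mathcal F_n)\le Ce^{x/2}a^m.\tag{1}$$
Thus, from any stopping time, the expected time for $L$ to rise by $x\ge0$ under $P_1$, or to fall by $x$ under $P_0$, is at most $C(1+x)$. By change of measure, the probability that $L$ ever rises by $x$ under $P_0$, or ever falls by $x$ under $P_1$, is at most $e^{-x}$.

### B. The Sequential t, F and T² Tests

Let $X_1,X_2,\ldots$ be i.i.d. vectors in $\mathbb R^d$, and let $e_1$ be the first coordinate vector. For a matrix group $\mathcal G$, consider
$$\mathcal H_i:\ MX_1\sim\mathcal N(\delta_ie_1,I)\ \text{ for some }M\in\mathcal G .$$

- **The $t$-test.** Here $d=1$, $\mathcal G=(0,\infty)$, and $\delta_0<\delta_1$ are real.
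- **The $F$-test.** Here $\mathcal G=\{r\Gamma:r>0,\ \Gamma\in O(k)\times O(d-k)\}$ with $1\le k\le d$, and $0\le\delta_0<\delta_1$. The case $d=1$ is the two-sided $t$-test.
- **The $T^2$-test.** Here $\mathcal G=GL(d)$ and $0\le\delta_0<\delta_1$.

Let $\mathcal F_n$ consist of the $\mathcal G$-invariant events determined by $X_1,\ldots,X_n$. Each hypothesis induces a single law $P_i$ on these events.

For $n>d$, use $\mathcal G$ to normalize the sample to $x_1,\ldots,x_n$, and define $u_n$ as follows.

- For the $t$-test, $\sum x_j^2=n$ and $\bar x=u_n\in(-1,1)$.
- For the $F$-test, $\sum|x_j|^2=n$ and the first $k$ coordinates of $\bar x$ form the vector $u_ne_1$, with $u_n\in[0,1)$.
- For the $T^2$-test, $\sum x_jx_j^\top=nI$ and $\bar x=u_ne_1$, with $u_n\in[0,1)$.

We use the following standard facts [3], [13], [14]. With $\varphi$ the standard normal density and $dM$ Haar measure,
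$$L_n=\log\frac{g_1}{g_0},\qquad g_i=\int_{\mathcal G}\prod_{j=1}^n|\det M|\,\varphi(Mx_j-\delta_ie_1)\,dM.\tag{2}$$
This is a continuous, strictly increasing function $\ell_n(u_n)$. Under $P_i$, given $\mathcal F_n$, the future observations in the normalized coordinates are distributed as $M^{-1}(\delta_ie_1+Z_j)$. Here the $Z_j$ are i.i.d. standard normal, and $M$ is independent of them with density proportional to the integrand in (2). We call this the predictive law.

Assumption 1 holds for all three tests. Indeed, split the future observations into blocks of size $d+1$. The statistics $u$ of the blocks are i.i.d., are independent of the past, and have different laws under the two hypotheses. The expectation in Assumption 1 is a Hellinger affinity, which can only increase when the data are reduced to these statistics.

Put $\nu=d$ for the $F$-test and $\nu=1$ otherwise. Define
$$h(z)=\max_{r>0}\Big(\nu\log r-\frac{r^2}2+zr\Big),\qquad r(z)=h'(z)=\frac{z+\sqrt{z^2+4\nu}}2 .$$
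The integrand in (2) is the $n$-th power of a function of $M$ and $u=u_n$. This function is maximized by the matrices $M$ for which $M^{-1}(\delta_ie_1+Z_1)$ has the law
$$f_i^u=\mathcal N\big(\delta_ie_1/r_i,\ I_\nu/r_i^2\big),\qquad r_i=r(\delta_iu).\tag{3}$$
For the $T^2$-test this follows from Hadamard's inequality. In that case there are $d-1$ further standard normal coordinates, which are common to both hypotheses and can be dropped. We call $(f_0^u,f_1^u)$ the *fitted pair*.

By Laplace's method, as $n\to\infty$ and $u_n\to u$, the predictive law of any fixed number of observations converges in total variation to the corresponding power of $f_i^u$. Moreover, uniformly in $u$,
$$\frac{\ell_n(u)}n\to\Psi(u)=h(\delta_1u)-h(\delta_0u)-\frac{\delta_1^2-\delta_0^2}2.\tag{4}$$

Since $zr(z)=r(z)^2-\nu$ has positive derivative, $\delta r(\delta u)$ is strictly increasing in $\delta$, so $\Psi'>0$. Let $v_i=\delta_i/\sqrt{\nu+\delta_i^2}$. For $u=v_i$, the strictly concave function $(r,\delta)\mapsto\nu\log r-r^2/2+r\delta u-\delta^2/2$ is maximized at $\delta=\delta_i$. Hence
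$$\Psi(v_0)<0<\Psi(v_1).\tag{5}$$

### C. The $\mathcal L$-Number

Let $f_0,f_1$ be equivalent densities whose log-likelihood ratio has a continuous distribution. Let $S_m$ be the log-likelihood ratio of $m$ i.i.d. observations, and let $\tau_+=\inf\{m\ge1:S_m>0\}$. Lorden's number [11] is
$$\mathcal L(f_0,f_1)=\exp\Big(-\sum_{m\ge1}\frac{q_m}m\Big),\qquad q_m=P_{f_0}(S_m>0)+P_{f_1}(S_m\le0).\tag{6}$$
It is symmetric in $f_0,f_1$ and lies in $(0,1)$. The following lemma is essentially contained in [11]. A proof is given in Appendix A.

**Lemma 1.** With the supremum taken over stopping times $\tau\ge1$,
$$\mathcal L(f_0,f_1)=\frac{P_{f_0}(\tau_+=\infty)}{E_{f_1}\tau_+}=\sup_\tau\frac{P_{f_0}(\tau=\infty)}{E_{f_1}\tau}.$$

We abbreviate $\mathcal L(u)=\mathcal L(f_0^u,f_1^u)$.

## III. Inadmissibility of Invariant SPRTs

In this section, we first give a criterion for the general model of Section II-A. Then we apply it to the three tests.

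### A. A General Criterion

**Definition 1.** A pair $(f_0,f_1)$ as in Section II-C is *accessible at the upper boundary* if, along every sequence of boundaries with $A,B\to\infty$, there are eventually times $n$ and events $G^-,G^+\in\mathcal F_n$ of positive probability such that:

1. $T>n$ on $G^-$, $T=n$ on $G^+$, and $L_n-B\to0$ uniformly on both events.
2. For $i=0,1$, the finite-dimensional distributions of $(L_{n+m}-L_n)_{m\ge1}$ under $P_i(\cdot\mid G^\pm)$ converge to those of $(S_m)$ under $f_i$.

Accessibility at the lower boundary is defined with $L_n+A\to0$ in place of $L_n-B\to0$.

**Theorem 1.** Under Assumption 1, suppose that each boundary has two accessible pairs with different $\mathcal L$-numbers. Then, whenever $A$ and $B$ are both sufficiently large, some test has a risk vector strictly smaller than that of the SPRT in all four coordinates.

*Proof.* Suppose that the conclusion fails along a sequence with $A,B\to\infty$. The four pairs provide eight events. For each such event $G$, with its time $n$, let $\tau$ be the first $m\ge1$ with $L_{n+m}\notin(-A,B)$.

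There are two options on $G$. One is to stop at $n$ with the decision of the nearby boundary. The other is to continue to $n+\tau$ and decide according to the boundary crossed. The SPRT takes one option, and we form a modified test by taking the other.

No mixture of the eight modified tests improves all four coordinates. By separation of convex sets, there is a nonzero vector $(w_0,w_1,c_0,c_1)\ge0$, depending on $A$ and $B$, such that none of them decreases
$$w_0\alpha+w_1\beta+c_0E_0N+c_1E_1N .$$
For an event $G$ at the upper boundary, put $G'=G\cap\{L_{n+\tau}\le-A\}$. The cost of continuing minus the cost of stopping is
$$Q(G)=c_1E_1[\tau;G]+c_0E_0[\tau;G]-w_0P_0(G')+w_1P_1(G').$$
Therefore
$$Q(G^-)\le0\le Q(G^+).\tag{7}$$

Let $\mu=E_{f_1}\tau_+$ and $p=P_{f_0}(\tau_+=\infty)$ for the pair belonging to $G$. By (1), both $P_1(\tau>m\mid G)$ and $P_0(L_{n+m}\ge B\mid G)$ are at most $Ca^m$. Definition 1 and dominated convergence then give
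$$E_1[\tau\mid G]\to\mu,\qquad P_0(G'\mid G)\to p .$$
In addition, $E_0[\tau\mid G]\le CW$, $P_1(G)=e^{B+o(1)}P_0(G)$ and $P_1(G')\le e^{-A}P_0(G)$. Dividing each inequality in (7) by the corresponding $P_0(G^\pm)$ yields
$$|c_1e^B\mu-w_0p|\le o(c_1e^B+w_0)+C(c_0W+w_1e^{-A}).\tag{8}$$
In the same way, a pair at the lower boundary gives positive constants $\mu',p'$ with
$$|c_0e^A\mu'-w_1p'|\le o(c_0e^A+w_1)+C(c_1W+w_0e^{-B}).\tag{9}$$

By symmetry, and after passing to a subsequence, we may assume that $c_0e^{A/2}\le c_1e^{B/2}$. Then $c_0\le c_1e^Be^{-W/2}$, and (9) implies
$$w_1e^{-A}\le C\big(c_0+c_1e^BWe^{-W}+w_0e^{-W}\big).$$
These two bounds show that $c_1e^B+w_0>0$, since otherwise all four multipliers would vanish. They also reduce (8) to
$$|c_1e^B\mu-w_0p|=o(c_1e^B+w_0).$$
Hence $c_1e^B/w_0\to p/\mu$, which equals $\mathcal L(f_0,f_1)$ by Lemma 1. This holds for both pairs at the upper boundary, although their $\mathcal L$-numbers differ, a contradiction. ∎

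### B. Application to the Three Tests

The next two lemmas are proved in Appendices B and C.

**Lemma 2.** Let $u\ne0$ lie in the range of $u_n$. The fitted pair $(f_0^u,f_1^u)$ is accessible at the upper boundary if $\Psi(u)>0$, and at the lower boundary if $\Psi(u)<0$. The events can be chosen so that $u_{d+1}\to u$ uniformly on them.

**Lemma 3.** For $\rho\ne1$, the $\mathcal L$-number of $\mathcal N(\delta_0e_1,I_\nu)$ and $\mathcal N(\rho\delta_1e_1,\rho^2I_\nu)$ is real analytic in $(\delta_0,\delta_1,\rho)$. For fixed $\delta_0\ne\delta_1$, it is not constant on any open interval of values $\rho>0$.

**Theorem 2.** For each of the sequential $t$, $F$ and $T^2$ tests and each pair of hypotheses, there is $A_0$ with the following property. If $A,B\ge A_0$, then some nonrandomized invariant test has strictly smaller $\alpha$, $\beta$, $E_0N$ and $E_1N$ than the invariant SPRT.

*Proof.* After rescaling by $r_0$, the fitted pair (3) is the pair in Lemma 3 with $\rho=r_0/r_1$, that is,
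$$\log\rho=\operatorname{arsinh}\frac{\delta_0u}{2\sqrt\nu}-\operatorname{arsinh}\frac{\delta_1u}{2\sqrt\nu}.$$
This is a nonconstant analytic function of $u$. Hence $\mathcal L(u)$ is not constant on any interval. By (5) and Lemma 2, each boundary has two accessible pairs with different $\mathcal L$-numbers, so Theorem 1 applies.

It remains to remove the randomization. By the last statement of Lemma 2, the eight events in the proof of Theorem 1 are eventually disjoint. The change in risk caused by switching options on an $\mathcal F_n$-measurable subset of one event is an atomless $\mathbb R^4$-valued measure. By Lyapunov's convexity theorem, every mixture of the eight modified tests has the same risk vector as a nonrandomized test that switches options on suitable subsets. ∎

The risk of an invariant test is constant on each hypothesis. Thus the improvement holds simultaneously for all values of the nuisance parameters.

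## IV. Excess Sample Size of the Sequential t-Test

In this section, we consider the one-sided $t$-test. Its excess sample size under $\mathcal H_1$ is
$$\Delta=E_1T-\inf E_1N,$$
where the infimum is over invariant tests whose error probabilities do not exceed those of the SPRT. The corresponding results under $\mathcal H_0$ follow by changing the sign of the data and exchanging the hypotheses. We write $v=v_1$ and $\lambda=\mathcal L(v)$.

### A. The Value of Further Sampling

In analogy with Lemma 1, define
$$\lambda_n=\operatorname*{ess\,sup}_{\tau\ge1}\frac{P_0(\tau=\infty\mid\mathcal F_n)}{E_1[\tau\mid\mathcal F_n]},$$
where $n+\tau$ ranges over stopping times. The following lemmas are proved in Appendices D and E.

**Lemma 4.** The following hold, with $n$ sufficiently large.

1. Uniformly in $u$, $\ell_n(u)=n\Psi(u)+O(1)$ and $cn\le\ell_n'(u)\le Cn$.
2. The $P_1$-density of $u_n$ is at most $C\sqrt n\,e^{-cn(u-v)^2}$.
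3. $P_1(L_{T_x}>x+y)\le C/y$ for all $x,y\ge1$.
4. There is $\gamma\in(0,1)$ such that, for $u_n$ near $v$, every interval $J\subset[0,2\gamma]$ satisfies $P_1(L_{n+1}-L_n\in J\mid\mathcal F_n)\ge c|J|$.

**Lemma 5.** The function $\mathcal L(u)$ is Lipschitz. Moreover, $c\le\lambda_n\le1$ for $n\ge0$, and $|\lambda_n-\mathcal L(u_n)|\le C/\sqrt n$ for $n\ge1$.

Since $\alpha=E_1[e^{-L_T};L_T\ge B]$, part 3 of Lemma 4 gives $B=\log(1/\alpha)+O(1)$ for $A,B\ge1$.

### B. Upper Bound

**Theorem 3.** For all sufficiently large $A$ and $B$,
$$0<\Delta\le C\Big(\frac1B+(A+B)e^{-A}\Big).$$

*Proof.* Positivity follows from Theorem 2. For the upper bound, let
$$R(N)=E_1\big[N+e^{B-L_N}/\lambda\big].$$
We first show that
$$R(T_B)\le\inf_NR(N)+C/B.\tag{10}$$

Put $y_n=L_n-B$. By change of measure, the best gain from continuing at time $n$ is
$$\Gamma_n=\operatorname*{ess\,sup}_{\tau\ge1}\big\{e^{-y_n}P_0(\tau=\infty\mid\mathcal F_n)/\lambda-E_1[\tau\mid\mathcal F_n]\big\}.$$
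The optimal remaining cost is $V_n=e^{-y_n}/\lambda-\Gamma_n^+\ge0$. The Bellman equation [15] reads $1+E_1[V_{n+1}\mid\mathcal F_n]-V_n=\Gamma_n^-$. Summing up to $T_B$ and using Fatou's lemma gives
$$R(T_B)-V_0\le E_1\Gamma_{T_B}^++E_1\sum_{n<T_B}\Gamma_n^-.\tag{11}$$

By Lemma 5, $|\log(\lambda_n/\lambda)|\le\varepsilon_n$, where $\varepsilon_0=C$ and
$$\varepsilon_n=C\min\{1,\ |u_n-v|+n^{-1/2}\}.$$
If $y_n\ge0$, then $\Gamma_n\le(e^{-y_n}-e^{-\varepsilon_n})^+/\lambda$. If $y_n<0$, take rules whose ratios approach $\lambda_n$. Their expected lengths are bounded because $\lambda_n\ge c$, so $\Gamma_n^-\le C(1-e^{-y_n-\varepsilon_n})^+$. Hence the right side of (11) is at most
$$C\sum_nE_1\big[\varepsilon_n;\ |L_n-B|\le\varepsilon_n\big].\tag{12}$$

Since $|L_n|\le Cn$, only times $n\ge cB$ contribute. For an integer $j\ge1$, restrict to $j-1\le\sqrt n\,|u_n-v|<j$, so that $\varepsilon_n\le Cj/\sqrt n$. By Lemma 4, the values of $u_n$ with $|L_n-B|\le\varepsilon_n$ form a set of length at most $Cjn^{-3/2}$, on which the density is at most $C\sqrt n\,e^{-cj^2}$. The contribution of $(n,j)$ is therefore at most $Cj^2e^{-cj^2}n^{-3/2}$.

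This contribution vanishes unless $|n\Psi(v)-B|\le Cj\sqrt n$, which confines $\sqrt n$ to an interval of length $Cj$. The sum of $n^{-3/2}$ over such $n\ge cB$ is at most $Cj/B$. Summing over $j$ bounds (12) by $C/B$ and proves (10).

Now let $(N,D)$ have error probabilities at most those of the SPRT, denoted $\alpha,\beta$. Define $N'=N$ if $D=1$, and otherwise let $N'$ be the first $n\ge N$ with $L_n\ge B$. Since $\beta\le e^{-A}$,
$$E_1[L_N^-;D=0]\le\int_0^\infty\min(e^{-A},e^{-x})\,dx=(1+A)e^{-A}.\tag{13}$$
It follows that $E_1(N'-N)\le CWe^{-A}$. Also, $E_1e^{-L_{N'}}\le\alpha+e^{-A-B}$. On the other hand, $T\le T_B$ and $\alpha\le E_1e^{-L_{T_B}}$. With (10), we obtain
$$E_1T+\frac{e^B\alpha}\lambda\le R(T_B)\le R(N')+\frac CB\le E_1N+\frac{e^B\alpha}\lambda+CWe^{-A}+\frac CB ,$$
which proves the theorem. ∎

### C. Matching Lower Bound

**Theorem 4.** If $\mathcal L'(v)$ exists and is nonzero, then $\Delta\ge c/B$ for all sufficiently large $A$ and $B$.

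*Proof.* Put $b=B^{-1/2}$, and let $K$ be a large constant to be chosen. We first construct disjoint events $G^\pm$, determined at a stopping time $\zeta\le T$, such that $P_1(G^\pm)\ge cb$ and
$$\begin{aligned}
&L_\zeta\in(B-b,B),&&\mathcal L(u_\zeta)\le\lambda-Kb&&\text{on }G^-,\\
&L_\zeta\in[B,B+b),&&\mathcal L(u_\zeta)\ge\lambda+Kb&&\text{on }G^+.
\end{aligned}\tag{14}$$

Let $s=T_{B-H}$ for a constant $H$. Under $P_1$ we have $s/B\to1/\Psi(v)$. By Anscombe's central limit theorem [16] and the delta method, $(u_s-v)/b$ has a nondegenerate normal limit. Hence each of the two events
$$\{\pm(\mathcal L(u_s)-\lambda)\ge(K+1)b,\ |u_s-v|\le\sqrt b\}$$
has probability bounded below, by an amount that does not depend on $H$. By part 3 of Lemma 4, for large $H$ and $A$ this remains true after intersecting with $\{s<T,\ L_s\le B-1\}$.

From time $s$, require increments in $[\gamma/4,\gamma/2]$ until $L$ enters $[B-\gamma,B-\gamma/2]$. Then require one more step into the interval specified in (14). The number of steps is bounded, and each changes $u_n$ by $O(1/B)$, by part 1 of Lemma 4. By part 4, their joint conditional probability is at least $cb$. This gives (14). Since $\zeta\ge B/C$, Lemma 5 yields
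$$\pm(\lambda_\zeta-\lambda)\ge(K-C)b\quad\text{on }G^\pm,$$
with $C$ independent of $K$.

On $G^-$, stop at $\zeta$ and decide $\mathcal H_1$. This reduces $E_1N$ by $\mu^-=E_1[T-\zeta;G^-]\ge cb$. To bound the increase in $\alpha$, apply the definition of $\lambda_\zeta$ to $T_B-\zeta$. As in (13), $E_1[T_B-T\mid\mathcal F_\zeta]\le CWe^{-W}$. Also,
$$P_0(T_B=\infty\mid\mathcal F_\zeta)\ge(1-e^{-W})P_0(L_T\le-A\mid\mathcal F_\zeta).$$
Thus, for large $K$, the increase in $\alpha$ is at most
$$e^{-B+b}(1+Cb)\big(\lambda-(K-C)b\big)\mu^-\le e^{-B}(\lambda-b)\mu^- .$$

On $G^+$, continue by a rule $\tau$ whose ratio is at least $\lambda_\zeta-b$. Decide $\mathcal H_1$ at $\zeta+\tau$, unless $L$ first falls below a level $-A'$, in which case stop and decide $\mathcal H_0$. This increases $E_1N$ by at most $\mu^+=E_1[\tau;G^+]\ge cb$. For large $K$, it decreases $\alpha$ by at least $e^{-B}(\lambda+b)\mu^+$.

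Let $m=\min(\mu^-,\mu^+)$. Apply the first change with probability $m/\mu^-$ and the second with probability $m(\lambda-b)/(\mu^+(\lambda+b))$. Then $\alpha$ does not increase, and $E_1N$ decreases by at least $2bm/(\lambda+b)\ge c/B$. The first change strictly decreases $\beta$, and the second increases it by at most $e^{-A'}$. Choosing $A'$ large completes the proof. ∎

The derivative condition is verified for the usual null hypothesis in the following proposition. The proof is given in Appendix F.

**Proposition 1.** Let $\delta_0=0$. Then $\mathcal L'(v)\ne0$ for every $\delta_1\ge2$, and for every $\delta_1>0$ outside a set with no accumulation point in $(0,\infty)$.

In these cases, if $A$ and $B$ are comparable, the excess sample size is of exact order $1/\log(1/\alpha)$.

## V. Conclusions

We have shown that the Wald–Wolfowitz theorem does not extend to the sequential $t$, $F$ and $T^2$ tests. For all sufficiently wide boundaries, both error probabilities and both expected sample sizes can be reduced at once. For the one-sided $t$-test with comparable boundaries, the possible saving is $O(1/\log(1/\alpha))$ observations, and this order is exact when $\mathcal L'(v)\neq0$. The constant $A_0$ in Theorem 2 is not explicit, and the proof does not decide admissibility for narrower boundaries.

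## Appendix A: Proof of Lemma 1

The ladder epoch identities [17, Ch. XII] state that
$$P_{f_0}(\tau_+=\infty)=e^{-\sum_mP_{f_0}(S_m>0)/m},\qquad E_{f_1}\tau_+=e^{\sum_mP_{f_1}(S_m\le0)/m}.$$
They give the first equality.

Let $\lambda^*$ be the supremum, and consider minimizing over $\tau\ge1$
$$E_{f_1}[\tau+e^{-S_\tau}/\lambda^*]=1/\lambda^*+E_{f_1}\tau-P_{f_0}(\tau=\infty)/\lambda^* .$$
The infimum is $1/\lambda^*$, because rules with ratio near $\lambda^*$ have bounded mean. From a state $S_m=y$, continuing is strictly better than stopping exactly when $y<0$. The cost of stopping at time $m$ is at least $m$, so it is optimal to stop as soon as continuing is not strictly better [15]. Hence $\tau_+$ attains the infimum, and its ratio is $\lambda^*$. ∎

## Appendix B: Proof of Lemma 2

We treat $\Psi(u)>0$; the other case is symmetric. Choose a block $z$ of $d+1$ observations with statistic $u$ whose first $d$ vectors are linearly independent. For $z'$ in a small closed ball around $z$, repeat $z'$ periodically. Let $L_j(z')$ be the resulting log-likelihood ratios, which are continuous in $z'$.

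Uniformly on the ball, $u_j$ converges to the statistic $u(z')$ of the block, and $L_j(z')/j\to\Psi(u(z'))>0$ by (4). In particular, $L_j(z')>-A$ for all $j$ once $A$ is large.

The statistic has no local extremum where $0<|u|<1$. Hence the ball contains blocks $z_\pm$ with $u(z_-)<u<u(z_+)$. For large $B$, the continuous function
$$z'\mapsto\max\{L_j(z'):j\le B/\Psi(u)\}$$
is below $B$ at $z_-$ and above $B$ at $z_+$. It therefore equals $B$ at some $z'$. Let $n$ be the first index with $L_n(z')=B$. Then $L_j(z')\in(-A,B)$ for $j<n$, and $n\to\infty$ as $B\to\infty$.

Since $\ell_n$ is strictly increasing, every neighborhood of this history of length $n$ contains open sets on which $L_n<B$ and on which $L_n>B$. Let $G^-$ and $G^+$ be the unions of the $\mathcal G$-orbits of such sets. They are invariant and have positive probability.

Let the neighborhood shrink quickly, and the ball slowly, along the sequence of boundaries. Then condition 1 of Definition 1 holds, and $u_{d+1}$ and $u_n$ tend to $u$ uniformly on $G^\pm$. Both predictive laws converge in total variation to powers of the fitted pair, which gives condition 2. ∎

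## Appendix C: Proof of Lemma 3

For $\rho\ne1$, the log-likelihood ratio is a quadratic that takes both signs. It is therefore a nonzero multiple of $|z|^2-1$, where $z=(x-\xi e_1)/\omega$ and $\xi$, $\omega>0$ are analytic in the parameters. Under each hypothesis, $z$ has a normal density $\phi_i$ with analytic parameters. The two means of $|z|^2-1$ have strictly opposite signs, since both Kullback–Leibler divergences are positive.

Each of the two terms of $q_m$ is the integral of $\prod_j\phi_i(z_j)$ over a region that does not depend on the parameters. This region is the side of the sphere $\sum|z_j|^2=m$ that is atypical under $\phi_i$. For a small real $\theta$ of the appropriate sign, the modulus of the term is at most
$$\Big(\int|\phi_i(z)|\,e^{\theta(|z|^2-1)}\,dz\Big)^m,$$
and the integral is less than $1$. By continuity, it stays bounded away from $1$ in a complex neighborhood of the parameters. The series in (6) converges uniformly there, which proves analyticity.

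If $a$ is the Hellinger affinity of the pair, then $q_m\le a^m$, so $1-a\le\mathcal L<1$. Since $a\to0$ as $\rho\to0$ or $\rho\to\infty$, the function $\mathcal L$ is nonconstant on both $(0,1)$ and $(1,\infty)$. By analyticity, it is nonconstant on every subinterval. ∎

## Appendix D: Proof of Lemma 4

Let $K_n(z)=\int_0^\infty r^{n-1}e^{-n(r^2/2-zr)}dr$. Uniformly for bounded $z$, Laplace's method shows that $K_n(z)$ is of exact order $n^{-1/2}e^{nh(z)}$. It also shows that, under the normalized integrand,
$$E(r-r(z))^2\le C/n,\qquad Er^{-4}\le C\qquad(n\ge5).\tag{15}$$

We first prove part 1. By (2),
$$\ell_n(u)=\log\frac{K_n(\delta_1u)}{K_n(\delta_0u)}-\frac{n(\delta_1^2-\delta_0^2)}2 .$$
This gives the expansion of $\ell_n$. By (15), it also gives $\ell_n'/n=\Psi'+O(n^{-1/2})$, and $\Psi'$ is positive on $[-1,1]$.

For part 2, under a zero mean the density of $u_n$ is at most $C\sqrt n(1-u^2)^{(n-3)/2}$. Under $P_1$ it is multiplied by $e^{-n\delta_1^2/2}K_n(\delta_1u)/K_n(0)$. The product is at most $C\sqrt n\,e^{-(n-3)J(u)}$, where
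$$J(u)=\tfrac12\delta_1^2-h(\delta_1u)-\tfrac12-\tfrac12\log(1-u^2).$$
This is the minimum over $r$ of the divergence of $\mathcal N(ru,r^2(1-u^2))$ from $\mathcal N(\delta_1,1)$. With $\Phi$ the standard normal distribution function, Pinsker's inequality for the event $\{X>0\}$ gives
$$J(u)\ge2\big[\Phi(u/\sqrt{1-u^2})-\Phi(\delta_1)\big]^2\ge c(u-v)^2 .$$

For part 3, let $Y$ be the next observation in normalized coordinates. By (15), its predictive density is at most $C$ under $P_1$ and at least $ce^{-CY^2}$ under $P_0$, and $E_1[Y^4\mid\mathcal F_n]\le C$. Hence
$$P_1(L_{n+1}-L_n>y\mid\mathcal F_n)\le C/y^2 .$$
This also holds for $n<5$, where the increments are bounded. By (1), the expected number of visits of $L$ to any unit interval is at most $C$. Summing over the unit intervals below $x$ bounds the required probability by $C\sum_{j\ge0}(y+j)^{-2}\le C/y$.

Finally, we have
$$u_{n+1}=\frac{nu_n+Y}{\sqrt{(n+1)(n+Y^2)}}.$$
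By part 1, the increment $L_{n+1}-L_n$ is Lipschitz in $Y$ on compact sets, uniformly in $n$. As $n\to\infty$ and $u_n\to v$, the predictive densities converge locally uniformly to $f_i^v$. Since $\log(f_1^v/f_0^v)$ takes both signs, there is a fixed compact interval on which the $P_1$-density of $Y$ is bounded below and the increment takes every value in some interval $[0,2\gamma]$. The preimage of $J$ there has length at least $|J|/C$, which proves part 4. ∎

## Appendix E: Proof of Lemma 5

Clearly $\lambda_n\le1$. The rule that waits until $L$ has risen by $1$ shows that $\lambda_n\ge c$. For the last assertion we may therefore take $n$ large.

We use the Hellinger distance, that is, the $L^2$ distance between square roots of densities. It bounds $|\sqrt{P(F)}-\sqrt{Q(F)}|$ for every event $F$. Its square is convex under mixing and subadditive under products.

Let $\mathcal L(r_0,r_1)$ denote the $\mathcal L$-number of the laws $\mathcal N(\delta_i/r_i,1/r_i^2)$. Locally uniformly in $(r_0,r_1)$, we have $q_m\le a^m$ for some $a<1$. Since $q_m$ is the minimal sum of the two error probabilities with $m$ observations, $\sqrt{q_m}$ is locally $C\sqrt m$-Lipschitz. By (6), $\mathcal L(r_0,r_1)$ is locally Lipschitz, and hence $\mathcal L(u)$ is Lipschitz.

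For the upper bound on $\lambda_n$, let $\pi_i$ be the law of $r$ in the predictive mixture under $P_i$. For any rule $\tau$, Lemma 1 gives
$$P_{r_0}(\tau=\infty)\le\mathcal L(r_0,r_1)\,E_{r_1}\tau .$$
Integrate over $r_0$, divide by $\int\mathcal L\,d\pi_0$, integrate over $r_1$, and apply Jensen's inequality. This yields
$$\lambda_n\le\iint\mathcal L\,d\pi_0\,d\pi_1\le\mathcal L(u_n)+C/\sqrt n,$$
where the last step uses (15) and $0<\mathcal L<1$.

For the lower bound, let $\tau_+$ be the ladder time of the fitted pair at $u_n$, computed from the future observations. Let $P_i^*$ be the i.i.d. laws of this pair. Uniformly in $u_n$, there is $a<1$ with $P_1^*(\tau_+>j)\le a^j$ and $P_0^*(\tau_+=j)\le a^j$.

By (15), the predictive law of $j$ observations is within Hellinger distance $C\sqrt{j/n}$ of $P_i^*$. Thus, under the predictive laws, each of these two probabilities increases by at most
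$$C\big(a^{j/2}\sqrt{j/n}+j/n\big).\tag{16}$$

Choose $m=O(\log n)$ with $a^m\le1/n$. Let $\tau=\tau_+$ if $\tau_+\le m$. Otherwise, continue until $L$ exceeds $L_{n+m}+\log n$. This last stage ends with $P_0$-probability at most $1/n$. Under $P_1$, it is entered with probability $O(\log n/n)$ and has expected length $O(\log n)$. Summing (16) over $j\le m$ gives
$$P_0(\tau=\infty\mid\mathcal F_n)\ge P_0^*(\tau_+=\infty)-\frac C{\sqrt n},\qquad E_1[\tau\mid\mathcal F_n]\le E_1^*\tau_++\frac C{\sqrt n}.$$
By Lemma 1, $\lambda_n\ge\mathcal L(u_n)-C/\sqrt n$. ∎

## Appendix F: Proof of Proposition 1

Write $\delta=\delta_1$ and $s^2=1+\delta^2$. The fitted pair at $v$ is $f_0=\mathcal N(0,1)$ and $f_1=\mathcal N(\delta/s,1/s^2)$. Here $\rho=1/s\ne1$ and $d\rho/du\ne0$. Varying $\rho$ is equivalent to varying the standard deviation of $f_0$ with $f_1$ fixed. The series (6) can be differentiated termwise by Appendix C. For $\delta\ge2$, we show that every $q_m$ has negative derivative in this standard deviation.

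The set $\{S_m>0\}$ is a ball. Its radius $R$ and the norm $\xi$ of its center satisfy
$$R^2=m(1+\log s^2)/\delta^2,\qquad \xi^2=ms^2/\delta^2 .$$
The derivative of $q_m$ is the integral over this ball of $(|x|^2-m)\varphi(x)=-\operatorname{div}(x\varphi(x))$. By the divergence theorem, it has the sign of $\xi b_m-R$, where
$$b_m=I_{m/2}(\kappa)/I_{m/2-1}(\kappa),\qquad\kappa=R\xi,$$
and $I$ denotes the modified Bessel function.

The Bessel recurrence gives $\kappa/b_m=m+y$ with $y=\kappa b_{m+2}$. Hence the derivative is negative exactly when $y>m/\delta^2$. Turán's inequality $b_{m+4}<b_{m+2}$ [18] and the same recurrence give
$$y(y+m+2)>\kappa^2=\frac{m^2}{\delta^4}\big(s^2+s^2\log s^2\big).$$
At $y=m/\delta^2$, the left side equals $(m^2/\delta^4)(s^2+2\delta^2/m)$. So it suffices that $s^2\log s^2\ge2\delta^2$. This holds for $\delta\ge2$, since $s^2\log s^2/\delta^2$ is increasing and $5\log5>8$.

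Finally, by Lemma 3, the derivative $\partial\mathcal L/\partial\rho$ at $\rho=1/s$ is analytic in $\delta>0$. It is not identically zero, so its zeros have no accumulation point in $(0,\infty)$. ∎
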